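# Critical Fluctuation-Dissipation Ratio at Order $1/N$ for the Relaxational Dynamics of the $O(N)$ Vector Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aging of the $O(N)$ model with nonconserved dynamics (Model A), quenched from high temperature to its critical point, is studied to first order in $1/N$ for all dimensions $2<d<4$. The corrections to the limit fluctuation-dissipation ratio $X^\infty$ and to the zero-momentum scaling functions are obtained as convergent, cutoff-free integrals, which sum the $1/N$ terms of all loop orders. Near four dimensions the known two-loop result is recovered. Near two dimensions we find $X^\infty\simeq\frac12(d-2)(1+0.999/N)$.

PACS numbers: 64.60.Ht, 05.40.-a, 75.40.Gb, 05.70.Jk

## I. Introduction

An infinite ferromagnet brought suddenly from high temperature to its critical point never equilibrates. Its order-parameter correlation $C(t,s)$, and its response $R(t,s)$ to a field applied at time $s<t$, keep depending on the age $s$ of the system. The departure from equilibrium is measured by the fluctuation-dissipation ratio (FDR) [1]. With the temperature set to one,

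$$X(t,s)=\frac{R(t,s)}{\partial_sC(t,s)},\qquad X^\infty=\lim_{s\to\infty}\lim_{t\to\infty}X(t,s).\tag{1.1}$$

Godrèche and Luck [2] recognized that $X^\infty$ is universal. It has the same value for the local order parameter and for its zero-momentum mode [3], and we work with the latter.

The renormalization group gives [4,5] $R=A_R(t-s)^a(t/s)^\theta F_R(s/t)$, where $a=(2-\eta-z)/z$, $\theta$ is the initial-slip exponent and $F_R(0)=1$. Setting $\theta'=\theta+a$, one has

$$R\simeq A_R\,t^{\theta'}s^{-\theta},\qquad C\simeq A_C\,t^{\theta'}s^{1-\theta}\qquad(t\gg s),\tag{1.2}$$

so that $X^\infty=A_R/[(1-\theta)A_C]$. At equal times and momentum $k$,

$$C_k(t,t)=k^{-2+\eta}f(k^zt).\tag{1.3}$$

For $N=\infty$ and $2<d<4$ the exact value is $X^\infty=1-2/d$ [2]. For finite $N$, the highest published order known to us is the two-loop result of Calabrese and Gambassi [6]. With $\epsilon=4-d$ it reads

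$$\frac1{2X^\infty}=1+\frac{N+2}{4(N+8)}\epsilon+\frac{N+2}{(N+8)^2}\left[\frac{N+2}8+\frac{3(3N+14)}{4(N+8)}+c_2\right]\epsilon^2,\tag{1.4}$$

where $c_2=-0.0415\ldots$. The initial-slip exponent has since been studied at three loops [7] and with the functional renormalization group [8,9]. An expansion around two dimensions exists for the different problem of a completely ordered initial state [10].

A truncated $\epsilon$ series deteriorates quickly as $d$ decreases. At $N=\infty$, Eq. (1.4) gives $4/11$ instead of $1/3$ in three dimensions, and $1/4$ instead of $0$ in two. It is therefore desirable to know, at fixed $d$, the next term of

$$X^\infty=1-\frac2d+\frac{X_1(d)}N+O(N^{-2}).\tag{1.5}$$

The difficulty is that the chain of bubbles cannot be summed by a Fourier transform in time. Annibale and Sollich [11] inverted the two-time bubble at zero momentum, in their study of the spherical model. Here it is needed at all momenta. The analogous problem for zero-temperature coarsening was treated by Newman and Bray and by Kissner and Bray [12]. To our knowledge $X_1$ has not been determined before.

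The plan is the following. Section II sets up the $1/N$ expansion. Section III deals with the response function. Section IV contains the main result, Eq. (4.4), together with the FDR at finite $s/t$ and the limits $d\to4$ and $d\to2$. Section V discusses the outcome and its limitations. The integrals are worked out in Appendices A–D. We use ordinary perturbative field theory, and take Eqs. (1.2) and (1.3) from the literature.

## II. The model

The relaxational dynamics of the Hamiltonian $\int d^dx\,[\frac12(\nabla\varphi)^2+\frac{r_0}2\varphi^2+\frac g{4N}(\varphi^2)^2]$ is

$$\partial_t\varphi=\nabla^2\varphi-\lambda\varphi+\xi,\qquad\lambda=r_0+\frac gN\varphi^2,\tag{2.1}$$

where each component of $\xi$ is a white noise of strength $2$. Short-range initial correlations are irrelevant [4], so we start from $\varphi=0$.

In the quartic term we keep only the Fourier components of $\varphi^2$ with $q<\Lambda$. This regularization preserves detailed balance. The divergent constant in $\langle\varphi^2\rangle$ is absorbed in $r_0$. We also let $g\to\infty$ at fixed $r_0/g$. This discards only corrections to scaling, and makes $\langle\varphi^2\rangle$ independent of time.

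Throughout, $\int_k=\int d^dk/(2\pi)^d$ and

$$\mu=\frac d2-1\in(0,1),\qquad\theta_0=\frac{1-\mu}2,\qquad\tau=t-s,\qquad t_+=t+s .$$

At $N=\infty$ the critical solution is $\lambda=-\theta_0/t$ [4]. For $t>s$ the propagators are

$$R^0_k=(t/s)^{\theta_0}e^{-k^2\tau},\qquad C^0_k=\frac2\mu(ts)^{\theta_0}\int_0^sd(u^\mu)\,e^{-k^2(t_+-2u)}.\tag{2.2}$$

The moments $\int_kk^{2j}C_k^0(t,t)$, defined by analytic continuation, are proportional to $\Gamma(\mu)\Gamma(-\mu-j)/\Gamma(-j)$. Explicitly,

$$\int_kk^{2j}C^0_k(t,t)=0\quad(j=0,1,\dots),\qquad I^0(t)\equiv\int_k\frac{C^0_k(t,t)}{k^2}=\frac{4\pi\,t^{1-\mu}}{(8\pi)^{d/2}\mu\sin\pi\mu}.\tag{2.3}$$

For finite $N$ write $\lambda=\bar\lambda(t)+\zeta$, with $\langle\zeta\rangle=0$. To leading order the fluctuation of $\varphi^2/N$ is $\chi-2\Pi\zeta$. Here $\chi$ is the free fluctuation, with covariance $2B/N$, and

$$\Pi_q(t,s)=\int_kR^0_{q-k}C^0_k,\qquad B_q(t,s)=\int_kC^0_{q-k}C^0_k .$$

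For $g\to\infty$ the total fluctuation vanishes. Thus $\zeta=\frac12\Pi^{-1}\chi$, with covariance $D=\frac1{2N}\Pi^{-1}B\,\Pi^{-T}$. Inverses and transposes refer to integral operators in time.

The Dyson equations are

$$(\partial_t+k^2+\bar\lambda-\Sigma_k)R_k=1,\qquad(\partial_t+k^2+\bar\lambda-\Sigma_k)C_k=(2+\Delta_k)R_k^T.\tag{2.4}$$

At order $1/N$ the kernels contain one $\zeta$ line and one $\varphi$ line, both joining the times $t$ and $s$:

$$\Sigma_k=\int_{q<\Lambda}\Big[D_qR^0_{k-q}-\frac1N\Pi_q^{-1}C^0_{k-q}\Big],\qquad\Delta_k=\int_{q<\Lambda}D_qC^0_{k-q}.\tag{2.5}$$

All the other diagrams of this order are tadpoles. They are contained in $\bar\lambda$, which will be eliminated.

By scale invariance it suffices to know the kernels at $q^2=2$. We introduce

$$\mathcal G(x,y)=(8\pi)^{d/2}\!\int_ke^{-xk^2-y(k-q)^2}=\Big(\frac2{x+y}\Big)^{1+\mu}e^{-2xy/(x+y)},$$

$$\mathcal H(x,y)=\frac{\sin\pi\mu}{2\pi}\int_x^\infty dx'\,\mathcal G(x',y).$$

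The integral over $x'$ represents an extra factor $k^{-2}$. With $\ell=t_+-2u$, $\ell'=t_+-2u'$ and $u,u'\in(0,s)$, define

$$\begin{aligned}
r&=e^{-2\tau},& c&=\int d(u^\mu)\,e^{-2\ell},\\
P&=\int d(u^\mu)\,\mathcal G(\tau,\ell),& b&=\iint d(u^\mu)\,d(u'^\mu)\,\mathcal G(\ell,\ell'),\\
\hat P&=\int d(u^\mu)\,[\mathcal H(\tau,\ell)+\mathcal H(\ell,\tau)],\quad& \hat b&=\iint d(u^\mu)\,d(u'^\mu)\,\mathcal H(\ell,\ell').
\end{aligned}\tag{2.6}$$

The kernel $P$ vanishes for $t<s$, while $b$ is extended symmetrically. Then

$$\Pi_q=\frac{2\,t^{2\theta_0}P}{\mu(8\pi)^{d/2}},\qquad D_q=\frac{(8\pi)^{d/2}}{2N}S,\qquad S=P^{-1}b\,P^{-T}.\tag{2.7}$$

The operator $P^{-1}$ is constructed in Appendix A, Eqs. (A3)–(A5), as a series that converges for all times.

Finally we define the pointwise products

$$\sigma(t,s)=\tfrac12S(t,s)\,r(t,s)-P^{-1}(t,s)\,c(t,s),\qquad\delta(t,s)=\tfrac12S(t,s)\,c(t,s).\tag{2.8}$$

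Under an integral over $s$, the term $P^{-1}c$ means that $P^{-1}$ acts on the second argument of $c$.

With $\kappa=q^2/2$ one has $(8\pi)^{d/2}\int_q=A\int\kappa^\mu d\kappa$, where $A=4^{1+\mu}/\Gamma(1+\mu)$. The zero-momentum kernels become

$$\Sigma_0=\frac AN\Big(\frac ts\Big)^{\theta_0}\!\int_0^{\Lambda^2/2}\!d\kappa\,\kappa\,\sigma(\kappa t,\kappa s),\qquad\Delta_0=\frac{2A}{\mu N}(ts)^{\theta_0}\!\int_0^{\Lambda^2/2}\!d\kappa\,\kappa^{1-\mu}\delta(\kappa t,\kappa s).\tag{2.9}$$

## III. Response function at order $1/N$

We insert Eq. (1.2) into the first Dyson equation at $k=0$. Early intermediate times, where Eq. (1.2) does not hold, are negligible because the kernels vanish there [Eq. (A6)]. This gives

$$\theta'=-t\bar\lambda(t)+t\int_0^tds\,\Sigma_0(t,s)\,(s/t)^{\theta'}.\tag{3.1}$$

The tadpole follows from a sum rule. At equal times the second Dyson equation reads

$$\tfrac12\tfrac d{dt}C_k(t,t)=1-(k^2+\bar\lambda)C_k(t,t)+Q_k,\qquad Q_k=\int_0^tds\,(\Sigma_kC_k+\Delta_kR_k)(t,s).$$

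We divide by $k^2$, integrate over $k$, and set $I(t)=\int_kk^{-2}C_k(t,t)$:

$$\tfrac12\dot I+\bar\lambda I=\mathcal C+\int_kk^{-2}Q_k .$$

The quantity $\mathcal C=\int_k[k^{-2}-C_k(t,t)]$ is constant in time and is fixed by $r_0/g$. The integral $I$ converges, and Eq. (1.3) gives $I\propto t^{(4-d-\eta)/z}$. Eliminating $\bar\lambda$ from Eq. (3.1), we obtain

$$\theta'=\frac{4-d-\eta}{2z}+t\int_0^tds\,\Sigma_0\,(s/t)^{\theta'}-\frac tI\Big[\mathcal C+\int_k\frac{Q_k}{k^2}\Big].\tag{3.2}$$

The last two terms are of order $1/N$, so they can be evaluated with the $N=\infty$ propagators. By Eqs. (2.3) and (2.6), the term containing $Q_k$ is obtained from the preceding one by the replacements $r\to\hat P$ and $c\to\hat b$. Apart from $\mathcal C$, their sum is $(A/N)\int_0^{\Lambda^2t/2}dt'\,j(t')$, with

$$j(t)=\int_0^tds\,\Big[\tfrac12S\,(r-\hat P)-P^{-1}(c-\hat b)\Big].\tag{3.3}$$

Appendix B shows that for large $t$

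$$j(t)=e_0\,t^{\mu-1}\Big[1+\frac{(1-\mu)(3+\mu)}{4t}\Big]+O(t^{\mu-3}),\qquad e_0=\frac{(1-2\mu)\,\mu\sin\pi\mu}{4\pi}.\tag{3.4}$$

The only divergence is therefore proportional to $\Lambda^{d-2}t^\mu$. It has the same time dependence as $t\,\mathcal C/I^0$, and the two cancel at the critical point. We are left with

$$\theta'=\frac{4-d-\eta}{2z}+\frac JN+O(N^{-2}),\qquad J=A\int_0^\infty dt\,\big[j(t)-e_0t^{\mu-1}\big].\tag{3.5}$$

For the scaling functions we need the kernels at $0<v<1$, where the cutoff can be removed:

$$\bar\Sigma(v)=\frac AN\int_0^\infty dt\,t\,\sigma(t,vt),\qquad\bar\Delta(v)=\frac AN\int_0^\infty dt\,t\,(vt)^{-\mu}\,\delta(t,vt).\tag{3.6}$$

By Eq. (A6), both are $O(v^{1+\mu})$ for small $v$.

At finite $v=s/t$, the first Dyson equation and Eq. (3.1) give $t\partial_t\log R=\theta'-\int_0^v\bar\Sigma(y)\,dy$. Integrating,

$$F_R(v)=1-a\log(1-v)+\int_0^vdy\,\bar\Sigma(y)\log\frac vy+O(N^{-2}).\tag{3.7}$$

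In particular $F_R'(0)=a$, which is given explicitly in Eq. (B3).

## IV. Fluctuation-dissipation ratio at order $1/N$

We now let the second Dyson equation act on the earlier time of $C$. We call this time $t$ and send the later one to infinity. Using Eq. (1.2), and eliminating $\bar\lambda$ with Eq. (3.1), we find

$$A_C\Big\{1-\theta-\theta'-t\!\int_0^t\!ds\,\Sigma_0\big[(s/t)^{1-\theta}-(s/t)^{\theta'}\big]\Big\}=A_R\Big\{2+\int_0^\infty\!ds\,\Delta_0\,(s/t)^{-\theta}\Big\}.\tag{4.1}$$

At leading order $1-\theta-\theta'=\mu$. Expanding to first order and using Eq. (2.9),

$$2(1-\theta)X^\infty=1-\theta-\theta'-\frac MN,\tag{4.2}$$

$$M=A\int_0^\infty dt\int_0^tds\,\Big\{\big[(s/t)^\mu-1\big]\sigma(t,s)+\big(t^{-\mu}+s^{-\mu}\big)\delta(t,s)\Big\}.\tag{4.3}$$

The region $s>t$ has been folded onto $s<t$ by the symmetry of $\delta$. The integral over $s$ must be done first. Each of the two terms then decays as $1/t$, but their sum is $O(t^{-2})$ (Appendix B). Hence $M$ is finite.

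Equation (3.5) and $\theta=\theta'-a$ imply

$$1-\theta-\theta'=\frac{d-2}z-\frac{2J}N,\qquad2(1-\theta)=\frac{d-\eta}z-\frac{2J}N .$$

The $1/N$ correction to $z$ cancels in Eq. (4.2), and we arrive at the main result:

$$\boxed{X^\infty=1-\frac2d+\frac{(d-2)\,\eta_1-8J-2d\,M}{d^2\,N}+O(N^{-2}),\qquad2<d<4 .}\tag{4.4}$$

Here $J$ and $M$ are the integrals (3.5) and (4.3). The static exponent is $\eta=\eta_1/N$, with [13]

$$\eta_1=\frac{4(1-\mu)}{1+\mu}\,\frac{\sin\pi\mu}{\pi\mu}\,\frac{\Gamma(2\mu)}{\Gamma(\mu)^2}.$$

The FDR at finite $v=s/t$ follows by letting the second Dyson equation act on the later time. This gives

$$t\partial_t\log C=\theta'-\int_0^vdy\,\big[\bar\Sigma-(y/v)^\mu(\bar\Sigma+\bar\Delta)\big],$$

and therefore

$$C=A_Ct^{\theta'}s^{1-\theta}\Big\{1+\int_0^vdy\,\Big[\bar\Sigma\log\frac vy-\frac{1-(y/v)^\mu}\mu(\bar\Sigma+\bar\Delta)\Big]\Big\}.$$

Differentiating with respect to $s$ and combining with Eq. (3.7), we obtain at zero momentum

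$$X(v)=X^\infty+\frac1{1+\mu}\int_0^vdy\,\Big\{\bar\Delta+\frac{1-\mu}{1+\mu}\Big[\bar\Sigma-\Big(\frac yv\Big)^\mu(\bar\Sigma+\bar\Delta)\Big]\Big\}+O(N^{-2}).\tag{4.5}$$

The integrals $J$ and $M$ can be evaluated at both ends of the range of $d$. Near four dimensions (Appendix C),

$$J=-\tfrac32\epsilon+\big(\tfrac{13}8+\tfrac32\log\tfrac32\big)\epsilon^2,\qquad M=\tfrac32\big(\log\tfrac43+m_0\big)\epsilon^2,\tag{4.6}$$

up to $O(\epsilon^3)$, where

$$m_0=\tfrac32\big[{\rm Li}_2(\tfrac13)-{\rm Li}_2(-\tfrac13)\big]-\tfrac{\pi^2}8=-0.22083\ldots$$

Since $\eta_1\simeq\epsilon^2/2$, Eq. (4.4) becomes

$$X_1=\tfrac34\epsilon-\big[\tfrac38+\tfrac34(\log2+m_0)\big]\epsilon^2+O(\epsilon^3).\tag{4.7}$$

The $1/N$ term of Eq. (1.4) is $\frac34\epsilon-(\frac34+\frac12c_2)\epsilon^2$. Agreement requires $c_2=-\frac34+\frac32(\log2+m_0)=-0.04153$, which is the value of Ref. [6]. Equation (3.5) likewise reproduces the $1/N$ part of the two-loop exponent $\theta'$ [4], namely $-\frac32\epsilon+\frac32(1+\log\frac32)\epsilon^2$.

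Near two dimensions (Appendix D),

$$M=0.2583+O(\mu),\qquad2J+M=(K-2)\mu+O(\mu^2),\qquad K=0.7427 .\tag{4.8}$$

Equation (4.4) then gives $X_1=(2-K-M)\mu+O(\mu^2)$, that is,

$$\boxed{X^\infty=\frac{d-2}2\Big[1+\frac{0.999}N+O(N^{-2})\Big]+O\big((d-2)^2\big).}\tag{4.9}$$

The expansion in $1/N$ is taken before the limit $d\to2$.

## V. Conclusions and discussions

We have determined the FDR of the critical $O(N)$ model to first order in $1/N$, without expanding in the dimension. Equation (4.4) contains the $1/N$ part of every coefficient of the $\epsilon$ expansion of $X^\infty$. Several consequences follow.

- The correction $X_1$ is positive near both four and two dimensions. The decrease of $X^\infty$ with $N$ noted in Ref. [6] thus persists, for large $N$, where the $\epsilon$ expansion cannot be used.
- The linear vanishing of $X^\infty$ at $d=2$ survives the $1/N$ correction. This requires a cancellation, because $J$ and $M$ separately remain nonzero.
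- At zero momentum the limit is approached quickly: $X(v)-X^\infty=O(v^{1+d/2})$ at this order.
- Local scale invariance predicts $F_R=1$ [14], which holds at $N=\infty$. At order $1/N$ one has $F_R'(0)=a$, equal to $-2/(\pi^2N)$ in three dimensions. The zero-momentum discrepancy found in Ref. [6] is therefore not confined to small $\epsilon$.

For $d\to2$ our kernels reduce to those of zero-temperature coarsening. The limit $\theta=\frac12-0.129/N$ implied by Eq. (4.8) is therefore the exponent studied in Ref. [12], and we do not claim it as new. The coefficient in Eq. (4.9) is very close to one, but we know of no identity that would make it exactly one.

We have not evaluated $J$ and $M$ at intermediate dimensions, so in $d=3$ we can only interpolate. The ratio $X_1/(1-2/d)$ equals $\frac32\epsilon-1.083\,\epsilon^2$ for small $\epsilon$, and $0.999$ at $\epsilon=2$. At $\epsilon=1$, the $[1,2]$ and $[2,1]$ Padé approximants with these properties give $0.81$ and $0.82$, while the cubic polynomial gives $0.71$. As an indicative estimate we quote

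$$X^\infty\approx\tfrac13\,(1+0.8/N)\qquad(d=3,\ N\gg1),$$

or $X_1\approx0.27$. For comparison, direct and inverse summation of the two-loop series give $X_1=0.02$ and $0.21$.

For $N\le3$, terms of order $N^{-2}$ are likely to matter, and our estimate should not replace those of Ref. [6]. The natural next step is a numerical quadrature of Eqs. (3.5) and (4.3) in $d=3$, where $e_0=0$ and no subtraction is needed.

## Appendix A: Inversion of the bubble

In the definition of $P$ we substitute $y=t(s-u)/[s(t-u)]$. The exponent of $\mathcal G$ becomes $-\tau-ys\tau/t$, and

$$P(t,s)=\frac{e^{-\tau}}t\Big(\frac s\tau\Big)^\mu\mu\int_0^1dy\,(1-y)^{\mu-1}e^{-ys\tau/t}=\frac{e^{-\tau}}t\Big(\frac s\tau\Big)^\mu\sum_{n\ge0}\frac{(-s\tau/t)^n}{(1+\mu)_n},\tag{A1}$$

where $(x)_n=\Gamma(x+n)/\Gamma(x)$. The action of each term on a power is a Beta integral:

$$P\,[e^{-t}t^{p-1}]=\Gamma(1-\mu)\,e^{-t}\sum_{n\ge0}(-1)^n\gamma_n\frac{\Gamma(p+n+\mu)}{\Gamma(p+2n+1)}\,t^{p+n-1},\qquad\gamma_n=\frac{(1-\mu)_n}{(1+\mu)_n}.\tag{A2}$$

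This map is triangular. We write its inverse as

$$P^{-1}[e^{-t}t^{p-1}]=\frac{\Gamma(p+1)}{\Gamma(1-\mu)\Gamma(p+\mu)}\,e^{-t}\sum_{n\ge0}w_n(p)\,t^{p+n-1}.\tag{A3}$$

Applying $P$ and collecting the power $t^{p+n-1}$ gives $w_0=1$ and

$$w_n(p)=\sum_{j=1}^n\frac{(-1)^{j-1}\gamma_j}{(p+n+1)_j}\,w_{n-j}(p).\tag{A4}$$

The $w_n$ are rational functions, with poles only at $p=-2,-3,\dots$

On a general function $e^{-t}f(t)$, the variable $p$ stands for the operator $1+t\partial_t$ acting on $f$. The factors in Eq. (A3) then act as

$$\frac{\Gamma(p+1)}{\Gamma(1-\mu)\Gamma(p+\mu)}f=\frac{\sin\pi\mu}{\pi t^\mu}\frac d{dt}\int_0^t\frac{s\,f(s)\,ds}{(t-s)^{1-\mu}},\qquad\frac1{p+k}f=\int_0^1dy\,y^kf(yt).\tag{A5}$$

The series converges for every $t$. Indeed, for ${\rm Re}\,p\ge-1$ we have $0<\gamma_j\le1$ and $|(p+n+1)_j|\ge n^j$, while $(n-j)!\,n^j\ge n!$. Induction in Eq. (A4) gives

$$|w_n|\le\sum_{j=1}^n\frac{2^{n-j}}{n!}\le\frac{2^n}{n!}.$$

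By Eq. (A5), the same bound holds for the operators $w_n$ in the norm $\sup_{s\le t}|sf(s)|$.

We also need the behavior of the kernels at the ends of the interval $0<s<t$. Near $s=t$, $P^{-1}$ is a derivative of order $1-\mu$, and $b$ has a cusp $|\tau|^{1-\mu}$. Thus $S\sim|\tau|^{\mu-1}$, which is integrable.

For $s\to0$, the rightmost pole of Eq. (A3) is at $p=-1$, so $P^{-1}(t,s)=O(s)$. Moreover $c=O(s^\mu)$, and for $t'\gg s$

$$b(t',s)=s^{2\mu}e^{-t'}t'^{-1-\mu}\,[1+O(s/t')] .$$

The operator $P^{-1}$ annihilates the leading term, because $1/\Gamma(p+\mu)$ vanishes at $p=-\mu$. The remainder, integrated with a weight $O(t')$, is dominated by $t'\sim s$, where $b\sim s^{\mu-1}$. The second factor $P^{-1}$ in $S$ does not lower the power of $s$. Therefore

$$S=O(s^{1+\mu}),\qquad\sigma=O(s^{1+\mu}),\qquad\delta=O(s^{1+2\mu}).\tag{A6}$$

## Appendix B: Large-momentum behavior

Large $t$ at $q^2=2$ means $q^2t\gg1$. The $\zeta$ line then restricts $\tau$ to be of order $q^{-2}$, and the loop integrals can be expanded by regions [15].

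If a line $C^0_k$ carries a soft momentum $k\sim t^{-1/2}$, the rest of the diagram is expanded in $k$. This produces the moments (2.3), which vanish. Soft response lines give scaleless integrals.

The only exception is the line carrying the factor $k^{-2}$ in Eq. (3.2). It contributes $(t/s)^{\theta_0}I^0(s)=(s/t)^{\theta_0}I^0(t)$. This cancels the term containing $\Sigma_0$ in that equation.

When all momenta are of order $q$, the lines follow the mass $\bar\lambda=-\theta_0/t$ adiabatically. The expansion proceeds in integer powers of $1/(q^2t)$, and $d\bar\lambda/dt$ first enters at second order.

Through first order we may therefore use the equilibrium theory, with $C_k^{\rm eq}=1/(k^2+\bar\lambda)$. In equilibrium $-Q_k$ is $C_k^{\rm eq}$ times the static self-energy [13]. A given $q$ thus contributes to $-\int_kk^{-2}Q_k$ the amount

$$\frac2N\,\frac{\int_kk^{-2}C^{\rm eq}_kC^{\rm eq}_{k-q}}{\int_kC^{\rm eq}_kC^{\rm eq}_{k-q}}\simeq\frac2N\,\frac{L_{21}-\bar\lambda(L_{31}+L_{22})}{L_{11}-2\bar\lambda L_{21}}\simeq\frac{2(3-d)}{Nq^2}\Big[1-\Big(2+\frac d2\Big)\frac{\bar\lambda}{q^2}\Big].\tag{B1}$$

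Here $L_{mn}=\int_kk^{-2m}|k-q|^{-2n}$, and we used

$$q^2L_{21}=(3-d)L_{11},\qquad q^2L_{31}=\tfrac12(4-d)L_{21},\qquad q^2L_{22}=(6-d)L_{21}.$$

Multiplying Eq. (B1) by $t/I^0$ and by the measure $\int_q$ yields Eq. (3.4).

In the same limit $S$ and $\sigma$ become functions of $\tau$ only, and $c\to\frac\mu4t^{\mu-1}e^{-2\tau}$. The equilibrium fluctuation-dissipation theorem $\Sigma=-\partial_\tau\Delta$ reads $\sigma=-\frac14\partial_\tau(Se^{-2\tau})$. The inner integral of Eq. (4.3) is then

$$\frac\mu{4t}\int_0^\infty d\tau\,\partial_\tau\big(\tau Se^{-2\tau}\big)+O(t^{-2})=O(t^{-2}).\tag{B2}$$

The logarithm that cancels here provides a check for all $d$. The right-hand side of Eq. (4.1) must scale as $t^{-a}$, which requires $a=-\frac A{4N}\int_0^\infty Se^{-2\tau}d\tau$. By Eq. (A1), the Laplace transform of the stationary bubble is

$$\tilde P(\omega)=\frac{\Gamma(1-\mu)}{[t(\omega+1)]^{1-\mu}}\,\mathsf F\Big(\frac1{\omega+1}\Big),\qquad\mathsf F(y)={}_2F_1(1,1-\mu;1+\mu;-y).$$

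The equilibrium relation between $S$ and $P^{-1}$ is $\omega\tilde S(\omega)=\mu t^{\mu-1}[\tilde P(\omega)^{-1}-\tilde P(0)^{-1}]$. At $\omega=2$ it gives

$$a=-\frac{4^\mu\sin\pi\mu}{2\pi N}\Big[\frac{3^{1-\mu}}{\mathsf F(1/3)}-\frac1{\mathsf F(1)}\Big].\tag{B3}$$

In $d=3$ this equals $-2/(\pi^2N)$, or $z=2+\eta/2$, as found by Halperin, Hohenberg and Ma [16]. For $d\to4$ it equals $-\frac3{2N}\epsilon^2\log\frac43$, the known two-loop value.

## Appendix C: The integrals near four dimensions

Let $\alpha=1-\mu=\epsilon/2$. Extracting the pole at $\tau=0$ from Eq. (A1), we have $P^{-1}=\alpha-\alpha^2P_1+O(\alpha^3)$, where

$$P_1f=\int_0^t\frac{d\tau}\tau\Big[\frac{e^{-\tau}(1-e^{-s\tau/t})}\tau f(s)-f(t)\Big].$$

Consequently $S=\alpha^2b+O(\alpha^3)$.

We begin with $J$, and write $j(t)=(4e_0/\mu)\,c(t,t)+\tilde j(t)$. Since $\frac d{dt}c(t,t)=\mu t^{\mu-1}-4c(t,t)$, the first term together with the subtraction in Eq. (3.5) integrates to zero. By Eq. (3.4), the remainder has the tail

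$$\tilde j\simeq\tfrac14e_0\,\alpha(3-\alpha)\,t^{-1-\alpha}.$$

At fixed $t$ one has $\tilde j=\alpha^2j_2+O(\alpha^3)$. With all kernels taken in the limit $\mu\to1$,

$$j_2=-2c(t,t)+P_1c+\frac{\hat b(t,t)}\alpha+\frac12\int_0^tds\,b\,r .$$

Integrating the tail exactly,

$$J=-3\alpha+\alpha^2(7+3\gamma_E+3\log4)+16\alpha^2\lim_{L\to\infty}\Big[\int_0^Lj_2\,dt+\frac3{16}\log L\Big].\tag{C1}$$

The limit is conveniently found from $\int_0^\infty e^{-\omega t}j_2\,dt$ at small $\omega$. We scale all times by $t$ and set $y=\tau/t$. The four terms of $j_2$ give

$$\begin{aligned}
Y_1&=-\frac2{\omega(\omega+4)},\\
Y_2&=\int_0^1\frac{dy}y\Big[\frac1{4y}\log\frac{(\omega+4y-y^2)(\omega+4-y)}{(\omega+3y)(\omega+4-y^2)}-\frac1{\omega(\omega+4)}\Big],\\
Y_3&=\frac1{\omega(\omega+4)}\log\frac{4+2\omega}\omega+\frac1{\omega^2}\log\frac{4+2\omega}{4+\omega},\\
Y_4&=\frac12\int_0^1\frac{dy}{(\omega+2y)^2}\log\frac{(\omega+4y-y^2)^2}{y(2-y)(\omega+3y)(\omega+2+y)} .
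\end{aligned}$$

We split $Y_2$ and $Y_4$ at a point $y_0$, with $\omega\ll y_0\ll1$. Above $y_0$ the only nontrivial integral is

$$\int_{y_0}^1\frac{dy}{y^2}\log\frac{(4-y)^2}{3(4-y^2)}\simeq\frac{\log(4/3)}{y_0}+\frac12\log y_0-\frac12+\log\frac32 .$$

Below $y_0$ we set $y=\omega x$ and expand in $\omega$. The term of order $\omega^0$ is $-\frac1{16}\log(4y_0/\omega)$ in both $Y_2$ and $Y_4$.

The terms of order $1/\omega$ cancel in the sum of the four $Y_i$. With $l=\frac1{16}\log(4/\omega)$, the remaining parts are

$$Y_1\to\tfrac18,\quad Y_2\to-\tfrac18+\tfrac14\log\tfrac32-l,\quad Y_3\to\tfrac1{32}-l,\quad Y_4\to-\tfrac1{16}+\tfrac18\log\tfrac32-l .$$

The limit in Eq. (C1) is therefore $\frac38\log\frac32-\frac1{32}-\frac3{16}(\log4+\gamma_E)$. This gives $J$ in Eq. (4.6).

For $M$ the lowest order suffices. For $s<t$, Eq. (2.5) reduces to

$$\Sigma_0=\frac{6g_*^2}N\int d^4x\,C^2R,\qquad\Delta_0=\frac{2g_*^2}N\int d^4x\,C^3,\qquad g_*=8\pi^2\epsilon .$$

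Here $R$ is the heat kernel and $C=(e^{-x^2/4t_+}-e^{-x^2/4\tau})/4\pi^2x^2$. With $\varrho=\tau/t_+$, the integrals are

$$\Sigma_0=\frac{3\epsilon^2}{2N\tau^2}\log\frac{(2+\varrho)^2}{3(1+2\varrho)},$$

$$\Delta_0=\frac{3\epsilon^2}{2N\tau}\big[\varrho\log3\varrho-(1+2\varrho)\log(1+2\varrho)+(2+\varrho)\log(2+\varrho)-\log3\big].$$

These forms hold for $\tau\gg\Lambda^{-2}$. In the region $\tau\sim\Lambda^{-2}$ the integrand of $M$ is $N\partial_\tau(\tau\Delta_0)$, as in Eq. (B2). That region contributes $\frac32\epsilon^2\log\frac43$. The rest is

$$N\int_0^tds\,\Big[-\tau\Sigma_0+\frac{t_+}{2s}\Delta_0\Big]=\frac32\epsilon^2\int_0^1\frac{d\varrho}{1-\varrho^2}\Big[\log\varrho+3\log\frac{2+\varrho}{1+2\varrho}\Big]=\frac32\epsilon^2m_0 .$$

The second logarithm is integrated by substituting $\varrho=(1-v)/(1+v)$.

## Appendix D: The integrals near two dimensions

For $\mu\to0$ the measure $d(u^\mu)$ concentrates at $u=0$. Hence $A\to4$, $c\to e^{-2t_+}$ and $b\to e^{-t_+}/t_+$. Writing $\iint$ for the integral over $0<s<t<\infty$, Eq. (4.3) becomes $M=4\iint S\,e^{-2t_+}$.

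The combination $2J+M$ is needed to first order in $\mu$. With $v=s/t$,

$$2J+M=A\int_0^\infty dt\,\Big\{\int_0^tds\,\big[\tfrac12SW-P^{-1}U\big]-2e_0t^{\mu-1}\Big\},\tag{D1}$$

$$U=(1+v^\mu)c-2\hat b,\qquad W=(1+v^\mu)r+(t^{-\mu}+s^{-\mu})c-2\hat P .$$

The definition of $\mathcal H$ gives

$$\mathcal H(x,y)=e^{-2y}\Big(\frac2{x+y}\Big)^\mu\Big[1+\mu E\Big(\frac{2y^2}{x+y}\Big)+O(\mu^2)\Big],\qquad E(x)=\sum_{n\ge1}\frac{x^n}{n\,n!}.$$

It follows that $U=\mu U_1+O(\mu^2)$ and $W=\mu W_1+O(\mu^2)$, with

$$U_1=e^{-2t_+}\Big[\log\frac{t_+^2}{ts}-2E(t_+)\Big],$$

$$W_1=e^{-2\tau}\big[-\log v-2E(\tau^2/t)\big]+e^{-2t_+}\big[-\log v-2E(t_+^2/t)\big].$$

Thus $S$ and $P^{-1}$ are needed only at $\mu=0$.

The subtraction in Eq. (D1) also contributes, although $e_0\simeq\mu^2/4$. For $t>1$ it cancels the tail of the integrand and leaves $O(\mu^2)$. For $t<1$ it gives $-2Ae_0/\mu=-2\mu$. This term matches the expansion of the factor $N/(N-2)$ in the critical temperature of the nonlinear $\sigma$ model [17]. We obtain $2J+M=(K-2)\mu+O(\mu^2)$, where

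$$K=K_1+K_2,\qquad K_1=-4\iint P^{-1}U_1,\qquad K_2=2\iint SW_1 .$$

At $\mu=0$ the prefactor in Eq. (A3) is simply $p$, and Eq. (A4) gives

$$w_1=\frac1{p+2},\qquad w_2=\frac2{(p+2)_3},\qquad w_3=\frac2{(p+2)(p+4)}\Big[\frac1{(p+3)_2}-\frac2{(p+5)_2}\Big].$$

For $n\ge1$ we write $pw_n=\delta_{n1}+\int_0^1\rho_n(v)v^{p-1}dv$. For example, $\rho_1=-2v^2$ and $\rho_2=-2v^2(1-v)(1-2v)$. The local part of the inverse is $p+t$, and it contributes to $K_1$ the amount

$$-4\int_0^\infty dt\,e^{-4t}\big[\log4-2E(2t)+1-e^{2t}\big]=1 .$$

Next we expand $S(t,vt)=e^{-t_+}\sum_nt^{n-1}S_n(v)$. The Mellin variables of the two times add up to one, so

$$S_0=\frac{2v}{(1+v)^3},\qquad S_n=\sum_{j=0}^nv^j\,w_{n-j}(p)\,w_j(1-p)\,S_0 .$$

Partial fractions and Eq. (A5) give, for instance,

$$S_1=\mathcal A_2+v\mathcal B_2,\qquad S_2=\mathcal A_2-2\mathcal A_3+\mathcal A_4+\frac v5(\mathcal A_2+\mathcal B_2)+v^2(\mathcal B_2-2\mathcal B_3+\mathcal B_4),$$

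$$\mathcal A_k=2v\int_0^1\frac{y^{k+1}dy}{(y+v)^3},\qquad\mathcal B_k=2v\int_0^1\frac{y^{k+1}dy}{(1+vy)^3}.$$

All integrals over $t$ are of the form

$$\Phi_n(L,x,y)=\int_0^\infty dt\,t^ne^{-xt}[L-2E(yt)]=\frac{n!}{x^{n+1}}\Big[L-2\log h-2\sum_{j=1}^n\frac{h^j-1}j\Big],$$

with $h=x/(x-y)$. We are left with one-dimensional integrals:

$$\begin{aligned}
K_1&=1-4\sum_{n\ge1}\int_0^1dv\,\rho_n\,\Phi_n\Big(\log\frac{(1+v)^2}v,\,3+v,\,1+v\Big),\\
K_2&=2\sum_{n\ge0}\int_0^1dv\,S_n\big[\Phi_n(-\log v,\,3-v,\,(1-v)^2)+\Phi_n(-\log v,\,3+3v,\,(1+v)^2)\big],\\
M&=4\sum_{n\ge0}\int_0^1dv\,S_n\,\frac{n!}{(3+3v)^{n+1}} .
\end{aligned}$$

We evaluated them by hand, with a six-point Gauss rule in $\sqrt v$ and with coarser quadratures for the smallest terms.

| $n$ | 0 | 1 | 2 | 3 | 4 | sum |
|---|---|---|---|---|---|---|
| $K_1$ | 1 | −0.29100 | 0.02293 | 0.00042 | −0.00015 | 0.7322 |
| $K_2$ | 0.04457 | −0.02380 | −0.00871 | −0.00149 | −0.0001 | 0.0105 |
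| $M$ | 0.22222 | 0.03224 | 0.00355 | 0.00026 | 0.00001 | 0.2583 |

The entry $n=0$ of $K_1$ is the whole local part. From the size of the last terms we estimate the error on $K+M$ to be about $3\times10^{-4}$. This is an estimate and not a rigorous bound.

The last row can be checked independently through the Mellin–Parseval formula

$$M=\frac\pi3\int_{-\infty}^\infty\frac{d\omega}{\cosh^2\pi\omega}\,\Big|\sum_n3^{-n}\,p\,(p)_n\,w_n(p)\Big|^2,\qquad p=\tfrac12+i\omega .$$

Its first four orders are $\frac29$, $\frac4{27}(6\pi^2-59)=0.03224$, $0.00355$ and $0.00026$, in agreement with the table.
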